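# The sharp detection boundary for a submatrix of arbitrary shape in Gaussian noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** An $N\times M$ matrix observed in standard Gaussian noise may contain an $n\times m$ submatrix whose means are at least $a>0$. We find an asymptotic equivalent of the smallest $a$ for which this submatrix can be detected with prescribed error probabilities. The only assumption is $N,M\to\infty$, and the result is uniform over $1\le n\le N$, $1\le m\le M$. Previously, the exact constant was known for sparse balanced submatrices (Butucea and Ingster), and the order of magnitude for all shapes (Knight and Chhor). The boundary is the least of four numbers, each defined through the Kullback–Leibler divergence of a two-component Gaussian mixture. We also construct a test, free of $n$, $m$ and $a$, whose power tends to one at $(1+\varepsilon)a$ whenever consistent detection at $a$ is possible with known sizes.

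**Keywords:** adaptive testing; Kullback–Leibler divergence; minimax testing; sharp detection boundary; submatrix detection.

## 1. Introduction

The data are
$$Y_{ij}=s_{ij}+\xi_{ij},\qquad i\in[N]=\{1,\dots,N\},\quad j\in[M],$$
where the $\xi_{ij}$ are independent $\mathcal N(0,1)$ variables. Under the null hypothesis, the matrix $S=(s_{ij})$ is zero. Under the alternative, it belongs to the set $\mathcal S_{nm,a}$ of matrices such that, for some $C=A\times B$ with $\#A=n$ and $\#B=m$,
$$s_{ij}\ge a\ \text{ on } C,\qquad s_{ij}=0\ \text{ outside } C.$$
We write $p=n/N$ and $q=m/M$.

A test $\psi$ has error probabilities $\alpha(\psi)=E_0\psi$ and $\beta_{nm,a}(\psi)=\sup_{S\in\mathcal S_{nm,a}}E_S(1-\psi)$, and its risk $\gamma_{nm,a}(\psi)$ is their sum. The minimax quantities are
$$\beta_{nm,a,\alpha}=\inf_{\alpha(\psi)\le\alpha}\beta_{nm,a}(\psi),\qquad \gamma_{nm,a}=\inf_\psi\gamma_{nm,a}(\psi).$$
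For fixed $\alpha,\beta>0$ with $\alpha+\beta<1$, we study the detection boundary
$$a^*(\alpha,\beta)=\inf\{a>0:\ \beta_{nm,a,\alpha}\le\beta\}.$$

Butucea and Ingster [2] considered $n,m\to\infty$ and $p,q\to0$. Put
$$a_{\rm BI}^2=\frac{2\,(n\log p^{-1}+m\log q^{-1})}{nm}.$$
They proved that $\gamma_{nm,a}\to0$ if $a^2nmpq\to\infty$ or $\liminf a/a_{\rm BI}>1$. Conversely, they proved that $\gamma_{nm,a}\to1$ if $a^2nmpq\to0$ and $\limsup a/a_{\rm BI}<1$, provided that
$$n\log p^{-1}\asymp m\log q^{-1},\qquad \log\log p^{-1}=o(\log q^{-1}),\qquad \log\log q^{-1}=o(\log p^{-1}).\tag{1.1}$$
Goswami and Mukherjee [6] found the speed of these convergences for submatrices with comparable sides, and the risk on the boundary for square submatrices of fixed size.

Without (1.1), this boundary can be wrong even in order of magnitude. Knight and Chhor [12] determined the correct order for all $(N,M,n,m)$, up to unspecified constant factors. Their tests apply linear and truncated $\chi^2$ statistics to the row sums, to the column sums, and to sums over subsets of rows or columns. They also obtained rate-optimal adaptation under a mild restriction on the sizes, and asked whether that restriction can be removed. Adaptation for heterogeneous blocks is the subject of [15].

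We determine the exact constant for every shape. Our only assumption is
$$N\to\infty,\qquad M\to\infty.\tag{1.2}$$
Thus (1.1) is dropped, $n$ and $m$ may be bounded, and $p$ and $q$ need not tend to zero. The constant can differ from that of [2] even where the rate in [2] is correct. For example, if $M=N$, $n\sim N^{1/5}$ and $m\sim N^{2/5}$, then $(a^*)^2\sim a_{\rm BI}^2/3$.

Our tests follow the four-part design of [12], with mixture log-likelihood ratios as the statistics. The lower bound rests on a uniform comparison between a fractional moment of the likelihood ratio and the Kullback–Leibler divergence at a slightly stronger signal (Lemma 4.4). Bounding a sum of likelihood ratios by fractional moments is a classical device [5]. The convexity of the divergence in the squared signal comes from [7], and was used for all-or-nothing transitions by Niles-Weed and Zadik [13]. Identifying a likelihood ratio through a statistic that accounts for its whole second moment is the idea of small subgraph conditioning [10].

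Section 2 states the results. Section 3 makes the boundary explicit and relates it to other testing problems. Section 4 proves the lower bounds, and the Appendix contains the remaining proofs.

## 2. Main results

All parameters are terms of sequences satisfying (1.2). The sequences $n$ and $m$ are arbitrary, so the asymptotic statements are uniform in $(n,m)$. We denote by $\Phi$ the standard Gaussian distribution function and put $z_\alpha=\Phi^{-1}(1-\alpha)$.

For $0<x\le1$ and $\lambda\ge0$, let
$$K(x,\lambda)=\mathrm{KL}\big((1-x)\mathcal N(0,1)+x\mathcal N(\sqrt\lambda,1)\,\big\|\,\mathcal N(0,1)\big),$$
and let $h(x)=-x\log x-(1-x)\log(1-x)$. Set
$$F_1(\lambda)=NK(p,\lambda),\qquad F_2(\lambda)=MK(q,\lambda),\qquad D_1=Nh(p),\qquad D_2=Mh(q).$$
The functions $F_1,F_2$ are increasing convex bijections of $[0,\infty)$, by Lemma 4.1. Since $\binom Nn\le e^{D_1}$, we have $D_1\ge\log N$ when $n<N$, and similarly for $D_2$.

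Define $a_1$ and $a_2$ by
$$F_2(na_1^2)=D_1,\qquad F_1(ma_2^2)=D_2,\tag{2.1}$$
except that $a_1=\infty$ if $n=N$, and $a_2=\infty$ if $m=M$. Finally, put
$$a_{\rm scan}=\min(a_1,a_2),\qquad u(a)=\sqrt{2\max\{F_1(a^2mq),\,F_2(a^2np)\}}.$$

### 2.1. Known size of the submatrix

#### 2.1.1. Test procedures and upper bounds

Let $\rho_\mu(y)=\exp(\mu y-\mu^2/2)$. For $X\in\mathbb R^M$ and $t>0$, define
$$G_{m,t}(X)=\sum_{j=1}^M\log\Big(1-\frac mM+\frac mM\rho_\mu(X_j)\Big),\qquad\text{where } \mu>0 \text{ solves } MK(m/M,\mu^2)=t.$$
For a nonempty set $A$ of rows, let $X^A_j=(\#A)^{-1/2}\sum_{i\in A}Y_{ij}$.

The first scan test is
$$\psi_1^{\rm scan}=\mathbf 1\Big\{\max_{\#A=n}G_{m,D_1}(X^A)>D_1+\sqrt{D_1}\Big\},$$
and $\psi_2^{\rm scan}$ is its analogue for the transposed matrix.

Given $a$, $\varepsilon$ and $\alpha$, the test $\psi^{\rm sum}$ is defined as follows. If $F_2(a^2np)\ge F_1(a^2mq)$, it rejects when $G_{m,t}(X^{[N]})$ exceeds its null quantile of order $1-\alpha$, where $t=F_2((1+\varepsilon)a^2np)$. Otherwise, it applies the same rule to the transposed matrix.

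**Theorem 2.1 (Upper bounds).** *Fix $\varepsilon>0$ and $\alpha\in(0,1)$.*

(i) *If $i\in\{1,2\}$ and $a_i<\infty$, then*
$$\gamma_{nm,(1+\varepsilon)a_i}(\psi_i^{\rm scan})\le e^{-\sqrt{D_i}}+\frac{16}{\varepsilon^2D_i}.$$

(ii) *Under (1.2), for every sequence $a>0$,*
$$\beta_{nm,(1+\varepsilon)a}(\psi^{\rm sum})\le\Phi(z_\alpha-u(a))+o(1).$$

See Appendix A.1 for the proof.

#### 2.1.2. Lower bounds

**Theorem 2.2 (Lower bounds).** *Assume (1.2), and fix $\varepsilon>0$ and $\alpha\in(0,1)$. If $(1+\varepsilon)a\le a_{\rm scan}$, then*
$$\beta_{nm,a,\alpha}\ge\Phi\big(z_\alpha-u((1+\varepsilon)a)\big)-o(1),\qquad \gamma_{nm,a}\ge2\Phi\big(-\tfrac12u((1+\varepsilon)a)\big)-o(1).$$

The proof occupies Section 4. Together, the two theorems give the following dichotomy.

- If $\liminf a/a_{\rm scan}>1$, or if $u((1-\varepsilon)a)\to\infty$ for some $\varepsilon\in(0,1)$, then $\gamma_{nm,a}\to0$.
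- If $\limsup a/a_{\rm scan}<1$ and $u((1+\varepsilon)a)\to0$ for some $\varepsilon>0$, then $\gamma_{nm,a}\to1$.

They also determine the boundary at every intermediate level of error.

**Theorem 2.3 (Detection boundary).** *Assume (1.2). Fix $\alpha,\beta>0$ with $\alpha+\beta<1$, put $z=z_\alpha+z_\beta$, and define $a_3,a_4$ by*
$$F_1(mq\,a_3^2)=F_2(np\,a_4^2)=z^2/2.$$
*Then, uniformly over $1\le n\le N$ and $1\le m\le M$,*
$$a^*(\alpha,\beta)\sim\min\{a_1,a_2,a_3,a_4\}.\tag{2.2}$$
*For fixed $\gamma\in(0,1)$, the same formula with $z=2z_{\gamma/2}$ holds for $\inf\{a:\gamma_{nm,a}\le\gamma\}$.*

*Proof.* Let $\bar a$ be the minimum in (2.2). We have $u(\min(a_3,a_4))=z$, and convexity gives $u(ca)\ge cu(a)$ for $c\ge1$.

At $a=(1+\varepsilon)^2\bar a$, Theorem 2.1 gives $\limsup\beta_{nm,a,\alpha}\le\Phi(z_\alpha-(1+\varepsilon)z)<\beta$. At $a=(1+\varepsilon)^{-2}\bar a$, Theorem 2.2 gives $\liminf\beta_{nm,a,\alpha}\ge\Phi(z_\alpha-z/(1+\varepsilon))>\beta$. Since $\beta_{nm,a,\alpha}$ is nonincreasing in $a$ and $\varepsilon$ is arbitrary, (2.2) follows.

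For the last assertion, take $\alpha=\beta=\gamma/2$ in the upper bound and use the second inequality of Theorem 2.2. ∎

**Remark 2.1.** Assumption (1.2) cannot be omitted. For $N=2$, $n=1$ and $m=M$, we have $a_1^2=4\log 2/M$, whereas $(a^*)^2\ge z^2/M$ even if the location of the submatrix is known. Note also that we do not describe the risk inside a window of relative width $o(1)$ around a sharp transition.

### 2.2. Adaptation to the size of the submatrix

For integers $t\ge1$ and $i\in\mathbb Z$, let $m_{it}=\lceil\sqrt M\,e^{i/t}\rceil$. Define
$$\mathcal E(X)=\frac16\sum_{t\ge1}\ \sum_{i:\,m_{it}\le M}\frac{\exp G_{m_{it},t}(X)}{t^2(1+i^2)},\qquad
\mathcal E_1=\sum_{d=1}^N\frac{\binom Nd^{-1}\sum_{\#A=d}\mathcal E(X^A)}{4(1+\min(d,N-d))^2}.$$
Let $\mathcal E_2$ be the analogue of $\mathcal E_1$ for the transposed matrix, and let $t_{\rm lin}=(NM)^{-1/2}\sum_{i,j}Y_{ij}$. The test $\psi^{\rm ad}$ rejects if
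$$\max(\mathcal E_1,\mathcal E_2)>3/\alpha\qquad\text{or}\qquad t_{\rm lin}>z_{\alpha/3}.$$
It depends only on $N$, $M$ and $\alpha$.

**Theorem 2.4 (Adaptation).** *The test $\psi^{\rm ad}$ has level at most $\alpha$. Assume (1.2), and let $(n,m,a)$ be any sequence for which $\gamma_{nm,a}\to0$. Then $\beta_{nm,(1+\varepsilon)a}(\psi^{\rm ad})\to0$ for every $\varepsilon>0$.*

See Appendix A.2 for the proof. For consistent detection, ignorance of the sizes therefore costs nothing in rate or in constant, and the set of possible sizes need not be restricted.

## 3. Explicit form of the boundary and related problems

The four equations defining (2.2) can be solved asymptotically by one formula. We state it for $F_2$; the formula for $F_1$ is symmetric.

**Proposition 3.1.** *If $q\to0$, then, uniformly in $t>0$,*
$$F_2^{-1}(t)\sim\begin{cases}\log(1+2Mt/m^2), & t\le mq^{1/3},\\[2pt] 2\big(\sqrt{\log(M/t)}-\sqrt{\log(m/t)}\big)^2, & mq^{1/3}<t\le m,\\[2pt] 2\log q^{-1}+2t/m, & t>m.\end{cases}\tag{3.1}$$

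See Appendix A.3 for the proof.

For fixed $t$, (3.1) is the boundary for sparse vectors of Ingster [9] and Donoho and Jin [4]. Deformations of that boundary of the same form, caused by the cost of a scan, were found by Chan and Walther [3] for aligned signals and by Xiang and Gao [14] for change-points. Here the cost is the entropy $D_1$ of the set of rows.

### 3.1. Balanced submatrices

Suppose that $p,q\to0$ and $D_1\le D_2$. Proposition 3.1 gives $a_2\sim a_{\rm BI}$ and $a_{\rm scan}\sim a_1$. It also shows that
$$a_{\rm scan}\sim a_{\rm BI}\quad\Longleftrightarrow\quad\max\{0,\log(m/D_1)\}=o(\log q^{-1}).$$
This condition holds under (1.1). Moreover, under (1.1), $a^2mq$ and $a^2np$ tend to zero whenever $a=O(a_{\rm BI})$, so that $u(a)^2\sim a^2nmpq$ by Lemma 4.1(ii). We recover the boundary of [2], with the constant in its dense part:
$$a^*\sim\min\{a_{\rm BI},\,z/\sqrt{nmpq}\}.$$

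### 3.2. Unbalanced submatrices

Let $M=N$, $n\sim N^x$ and $m\sim N^y$, with $0<x<y<1$. Condition (1.1) fails throughout this range. Substituting (3.1) into (2.2) gives the following table.

| Region | Equivalent of $(a^*)^2$ |
|---|---|
| $2y<\min(1+x,2-x)$, $\ 4y\le1+3x$ | $2(\sqrt{1-x}-\sqrt{y-x})^2N^{-x}\log N$ |
| $2y<\min(1+x,2-x)$, $\ 4y>1+3x$ | $(1+x-2y)N^{-x}\log N$ |
| $2y>1+x$, $\ x\le1/4$ | $2(1-\sqrt x)^2N^{1-2y}\log N$ |
| $2y>1+x$, $\ 1/4<x<1/2$ | $(1-2x)N^{1-2y}\log N$ |
| $2y>3/2$, $\ x=1/2$ | $\log(1+z^2)\,N^{1-2y}$ |
| $2y>2-x$, $\ x>1/2$ | $z^2N^{2-2x-2y}$ |

The first two lines come from $a_1$ and the others from $a_3$. For comparison, $a_{\rm BI}^2\sim2(1-y)N^{-x}\log N$.

## 4. Proof of Theorem 2.2

We first state four lemmas about vectors, which are proved in Appendices A.4–A.7. We then reduce the theorem to a truncated moment bound and establish that bound.

### 4.1. Auxiliary results for vectors

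Let $1\le m\le M$, $q=m/M$, $F=MK(q,\cdot)$ and $\lambda=\mu^2$ with $\mu>0$. Put
$$f=\log(1-q+q\rho_\mu),\qquad w=q\rho_\mu e^{-f},\qquad G(X)=\sum_{j=1}^Mf(X_j),\qquad \chi(\lambda)=mq(e^\lambda-1).$$
Then $f'=\mu w$, and $w$ is nondecreasing with values in $(0,1]$. We also use the function $\varphi(t)=(1+t)\log(1+t)-t$.

We write $\mathsf E_s$ for expectation under $\mathcal N(s,1)$, and $\mathsf E_{\rm mix}=(1-q)\mathsf E_0+q\mathsf E_\mu$. Let $Q_d$ be the mixture of the laws $\mathcal N(\mu\mathbf 1_B,I_M)$ over a uniformly chosen set $B$ of size $d$.

**Lemma 4.1.**

(i) *The function $F$ is convex, $F(0)=0$, and*
$$F'(\lambda)=\frac m2\mathsf E_\mu w=\frac M2\mathsf E_{\rm mix}w^2\in\Big[\frac{mq}2,\frac m2\Big],\qquad F(\lambda)\ge\frac{m\lambda}2-Mh(q).$$

(ii) *There is an absolute constant $c_0$ such that, with $\Delta=c_0qe^{2\lambda}\min(1,\mu)$,*
$$\frac{\chi(\lambda)}{2+\Delta}\le F(\lambda)\le\chi(\lambda)\min\{1,\tfrac12+\Delta\}.$$

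(iii) *As $q'/q\to1$, we have $K(q',\lambda)/K(q,\lambda)\to1$, uniformly in $q,q'\in(0,1]$ and $\lambda>0$.*

For $q\le1/2$, put
$$L_q=\log q^{-1},\qquad r=\frac{\lambda}{2L_q},\qquad \tau=\frac{L_q}{\mu}+\frac\mu2,\qquad J(\lambda)=mq^{I(r)},$$
where
$$I(r)=\max_{0\le s\le1}\{s-rs(1+s)\}=\begin{cases}1-2r,& r\le1/3,\\ (1-r)^2/(4r),&1/3\le r\le1,\\ 0,& r\ge1.\end{cases}$$

**Lemma 4.2.** *Let $q\le1/2$.*

(i) *For an absolute constant $c>0$, we have $cJ(\lambda)/(1+\mu)\le F'(\lambda)\le J(\lambda)$. In particular, $F(\lambda)\le\lambda J(\lambda)$. Moreover,*
$$m\Phi(\mu-\tau)+mqe^\lambda\Phi(\tau-2\mu)\le J(\lambda),\qquad m\mathsf E_\mu\log(1+q\rho_\mu)\le(1+\lambda)J(\lambda).$$

(ii) *For every $\varepsilon>0$ there is $c=c(\varepsilon)>0$ such that, for $\lambda\ge1$,*
$$F((1+\varepsilon)\lambda)\ge c\min\{m(\lambda+L_q),\ e^{c\lambda}J(\lambda)\}.$$

**Lemma 4.3.** *Let $M\to\infty$, and fix $\varepsilon>0$.*

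(i) *If $F((1+\varepsilon)\lambda)=O(1)$ and $\lambda\to\infty$, then $q\to0$, $J(\lambda)=O(e^{-c\lambda})$ for some $c>0$, and $F(\lambda)\to0$.*

(ii) *If $F(\lambda)=O(1)$ and $\lambda=O(1)$, then $\chi(\lambda)=2F(\lambda)+o(1)$. If also $2F(\lambda)\to u^2>0$, then $G$ converges in law to $\mathcal N(-u^2/2,u^2)$ under $Q_0$ and to $\mathcal N(u^2/2,u^2)$ under $Q_m$.*

**Lemma 4.4.** *For every $\varepsilon>0$ there are $\delta\in(0,1)$ and $c_1<\infty$ such that, for all $M$, $m$ and $\lambda$, the likelihood ratio $\Lambda=dQ_m/dQ_0$ satisfies*
$$E_{Q_m}\Lambda^\delta\le c_1\exp\{\delta F((1+\varepsilon)\lambda)\}.$$

Below, a subscript 1 on $F$, $\chi$ or $J$ refers to the parameters $(N,n,p)$, and a subscript 2 to $(M,m,q)$.

### 4.2. Prior and truncated likelihood ratio

We may assume $\varepsilon\le1$. It suffices to prove the theorem along a further subsequence of any given subsequence. We therefore assume that the finitely many numerical sequences used to distinguish cases below converge in $[0,\infty]$.

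If $u((1+\varepsilon)a)\to\infty$, there is nothing to prove. Suppose that it is bounded, and let $u=\lim u(a)$. The means of the normalized row sums and column sums that meet the submatrix are
$$\nu=a\sqrt{mq},\qquad\kappa=a\sqrt{np}.$$
Our hypotheses give
$$F_1((1+\varepsilon)\nu^2)+F_2((1+\varepsilon)\kappa^2)=O(1)\tag{4.1}$$
and
$$F_2((1+\varepsilon)^2a^2n)\le D_1\ \text{ if } n<N,\qquad F_1((1+\varepsilon)^2a^2m)\le D_2\ \text{ if } m<M.\tag{4.2}$$

Let $P_C$ be the law of the data when $S=a\mathbf 1_C$, and let $\mathcal L_C=dP_C/dP_0$. Write $P'$ and $E'$ for probability and expectation over a uniformly chosen $n\times m$ submatrix $C'=A'\times B'$. The likelihood ratio for the uniform prior is $\mathcal L=E'\mathcal L_{C'}$.

**Proposition 4.1.** *Fix $C=A\times B$. There are an event $\Gamma$ and a decomposition $\mathcal L=\mathcal L'+\mathcal L''$ into nonnegative terms such that*
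$$P_C(\Gamma)\to1,\qquad \mathcal L''\to0\ \text{ in } P_C\text{-probability},\qquad\limsup E_C(\mathcal L'\mathbf 1_\Gamma)\le e^{u^2}.$$

We first deduce the theorem from this proposition. Intersect $\Gamma$ with $\{\mathcal L''\le\zeta\}$, where $\zeta\to0$ slowly enough. This gives an event $\Gamma_C$ with $P_C(\Gamma_C)\to1$ and $E_C(\mathcal L\mathbf 1_{\Gamma_C})\le e^{u^2}+o(1)$. Permuting rows and columns, which leaves $\mathcal L$ unchanged, gives such an event for every submatrix. Then $\tilde{\mathcal L}=E'(\mathcal L_{C'}\mathbf 1_{\Gamma_{C'}})$ satisfies
$$E_0|\mathcal L-\tilde{\mathcal L}|\to0,\qquad E_0\tilde{\mathcal L}^2\le E_0(\tilde{\mathcal L}\mathcal L)=E_C(\mathcal L\mathbf 1_{\Gamma_C})\le e^{u^2}+o(1).\tag{4.3}$$

We claim that, under $P_0$, $\mathcal L$ converges in law to $W=e^{uZ-u^2/2}$, where $Z\sim\mathcal N(0,1)$. For $u=0$, this is immediate from (4.3).

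For $u>0$, we may suppose by symmetry that $2F_2(\kappa^2)\to u^2$. By (4.1) and Lemma 4.3(i), $\kappa$ is bounded. Lemma 4.3(ii) therefore applies to $G=G(X^{[N]})$ with $\lambda=\kappa^2$. For fixed $T$, it gives, together with (4.3),
$$\limsup E_0(\tilde{\mathcal L}-e^{G\wedge T})^2\le e^{u^2}-2Ee^{(uZ+u^2/2)\wedge T}+Ee^{2((uZ-u^2/2)\wedge T)}.$$
The right side tends to zero as $T\to\infty$. Hence $\mathcal L-e^G\to0$ in $P_0$-probability, which proves the claim.

For any test $\psi$ and any constant $c>0$,
$$c\,\alpha(\psi)+\beta_{nm,a}(\psi)\ge E_0\min(c,\mathcal L)\longrightarrow E\min(c,W).$$
For $c=1$, the limit is $2\Phi(-u/2)$. For $c=e^{uz_\alpha-u^2/2}$, it is $c\alpha+\Phi(z_\alpha-u)$. Since $u(a)\le u((1+\varepsilon)a)$, Theorem 2.2 follows.

### 4.3. Proof of Proposition 4.1

#### 4.3.1. Overlaps and truncation of the row sums

The overlaps $k=\#(A\cap A')$ and $l=\#(B\cap B')$ are independent hypergeometric variables, and $E_C\mathcal L_{C'}=e^{a^2kl}$. The expectation of a convex function of a hypergeometric variable is at most the corresponding binomial expectation [8, Theorem 4]. Thus, for $x>0$,
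$$E'x^k\le e^{np(x-1)},\qquad E'x^l\le e^{mq(x-1)}.\tag{4.4}$$
Also, $P'(U\subset A')\le p^{\#U}$ for every set $U$ of rows.

When $\nu\to\infty$, we truncate the row sums. In that case, (4.1) and Lemma 4.3(i) give $p\to0$ and $J_1(\nu^2)=O(e^{-2\zeta_0\nu^2})$ for a constant $\zeta_0>0$. Put
$$R_i=M^{-1/2}\sum_jY_{ij},\qquad\tau=L_p/\nu+\nu/2,\qquad\Gamma^{\rm row}=\{R_i\le\tau\text{ for all } i\in A\}.$$
By Lemma 4.2(i),
$$1-P_C(\Gamma^{\rm row})\le n\Phi(\nu-\tau)\le J_1(\nu^2)\to0.$$

The function $e^{-a^2kl}\mathcal L_C\mathcal L_{C'}$ is the likelihood ratio for the mean matrix $a\mathbf 1_C+a\mathbf 1_{C'}$. Under that mean matrix, the variables $R_i$, $i\in A\cap A'$, are independent $\mathcal N(2\nu,1)$. Consequently,
$$E_C(\mathcal L_{C'}\mathbf 1_{\Gamma^{\rm row}})\le e^{a^2kl}\,\Phi(\tau-2\nu)^k.\tag{4.5}$$
By (4.4) and Lemma 4.2(i), we also have
$$E'\Big[\big(e^{(1+\zeta_0)\nu^2}\Phi(\tau-2\nu)\big)^k\Big]\le\exp\{e^{\zeta_0\nu^2}J_1(\nu^2)\}\to1.\tag{4.6}$$

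After transposing if necessary, we are in one of three cases:

1. $\lim q>0$ and $\nu=O(1)$;
2. $p\to0$ and $D_1=O(m\log(e/q))$;
3. $\lim q>0$, $\nu\to\infty$ and $D_1/M\to\infty$.

Indeed, if $p,q\to0$, we can arrange that $D_1\le D_2\le m\log(e/q)$, which is Case 2. Otherwise, we can arrange that $\lim q>0$. If Cases 1 and 3 then fail, we have $\nu\to\infty$ and $D_1=O(M)$. This forces $p\to0$, so we are again in Case 2.

#### 4.3.2. Case 1

No truncation is needed. By (4.4),
$$E_C\mathcal L\le E'\exp\Big\{\chi_1(\nu^2)\,\frac{e^{\nu^2l/(mq)}-1}{e^{\nu^2}-1}\Big\}.$$
The variable $l/(mq)$ is at most $1/q$. It tends to 1 in probability, because $l$ has mean $mq\to\infty$ and variance at most $mq$. Hence the fraction in the exponent is bounded and tends to 1 in probability. Lemma 4.3(ii) gives $\chi_1(\nu^2)\le u^2+o(1)$, and bounded convergence yields $E_C\mathcal L\le e^{u^2}+o(1)$.

#### 4.3.3. Case 2

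Take $\delta$ from Lemma 4.4 and set $\eta=\varepsilon\delta/6$. Split the likelihood ratio as
$$\mathcal L'=E'(\mathcal L_{C'}\mathbf 1_{k\le np^\eta}),\qquad\mathcal L''=E'(\mathcal L_{C'}\mathbf 1_{k>np^\eta}).$$

*Large overlaps.* For $U\subset A$ of size $k\ge1$, let $\mathcal L^U=E'(\mathcal L_{C'}\mathbf 1_{A'\cap A=U})$. Integrating out the rows outside $A$ gives
$$E_C(\mathcal L^U\mid Y_{ij},\ i\in A,\ j\in[M])=P'(A'\cap A=U)\,\Lambda(X^U)\le p^k\Lambda(X^U),$$
where $\Lambda$ is the likelihood ratio of Lemma 4.4 with $\lambda=a^2k$. Under $P_C$, the vector $X^U$ has law $\mathcal N(a\sqrt k\,\mathbf 1_B,I_M)$, and $\Lambda$ is a symmetric function. Jensen's inequality and Lemma 4.4 therefore give
$$E_C(\mathcal L^U)^\delta\le c_1p^{\delta k}\exp\{\delta F_2((1+\varepsilon)a^2k)\}.$$
By convexity, (4.2) and the bound $D_1\le n(L_p+1)$, we eventually have, for all $k\le n$,
$$F_2((1+\varepsilon)a^2k)\le\frac{kD_1}{(1+\varepsilon)n}\le(1-\varepsilon/3)kL_p.$$
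Thus $E_C(\mathcal L^U)^\delta\le c_1p^{2\eta k}$. Since $x\mapsto x^\delta$ is subadditive,
$$E_C(\mathcal L'')^\delta\le c_1\sum_{k>np^\eta}\Big(\frac{en}k\Big)^kp^{2\eta k}\le c_1\sum_{k\ge1}(ep^\eta)^k\to0.$$
Hence $\mathcal L''\to0$ in $P_C$-probability.

*Small overlaps.* Lemma 4.1(i) and (4.2) give $a^2nm/2\le D_1+D_2$. In the present case, this implies
$$a^2n=O(\log(e/q)).\tag{4.7}$$
By Lemma 4.1(ii),
$$\chi_2(\lambda)\le(2+ec_0)F_2(\lambda)\qquad\text{for }\lambda\le\tfrac12\log(e/q).\tag{4.8}$$
So there is a constant $c_2\in(0,1)$ such that $\chi_2(c_2a^2n)=O(D_1)=O(nL_p)$.

Put $\Psi(t)=\chi_2(a^2t)-t\nu^2=mq(e^{a^2t}-1-a^2t)$. The ratio $\Psi(t)/t^2$ is increasing, and eventually $p^\eta\le c_2$. Hence, for $k\le np^\eta$,
$$\Psi(k)\le\frac{k^2}{(c_2n)^2}\Psi(c_2n)\le\omega k,\qquad\text{where }\omega=O(p^\eta L_p)\to0.$$
By (4.4), it follows that
$$E'(e^{a^2kl}\mid k)\le e^{\chi_2(a^2k)}\le e^{(\nu^2+\omega)k}\qquad\text{for } k\le np^\eta.\tag{4.9}$$
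Three situations remain to be considered.

(a) Suppose that $\nu\to\infty$. Eventually $\omega\le\zeta_0\nu^2$, so (4.5), (4.9) and (4.6) give $E_C(\mathcal L'\mathbf 1_{\Gamma^{\rm row}})\le1+o(1)$.

(b) Suppose that $\nu=O(1)$ and $np=O(1)$. By (4.9), (4.4) and Lemma 4.3(ii),
$$E_C\mathcal L'\le\exp\{np(e^{\nu^2+\omega}-1)\}=\exp\{\chi_1(\nu^2)+o(1)\}\le e^{u^2}+o(1).$$

(c) Suppose that $np\to\infty$. Then $\nu\to0$, because $np\nu^2\le2F_1(\nu^2)=O(1)$. Fix $\zeta\in(0,\varepsilon)$. The two inequalities in (4.9) give
$$E_C\mathcal L'\le\exp\{\chi_2((1+\zeta)\kappa^2)\}+E'\big(e^{(\nu^2+\omega)k}\mathbf 1_{k>(1+\zeta)np}\big).$$
Bound the indicator by $(1+\zeta)^{k-(1+\zeta)np}$ and apply (4.4). This shows that the last term is at most $\exp\{-np(\varphi(\zeta)-o(1))\}$, which tends to zero.

If $\kappa=O(1)$, Lemma 4.3(ii) gives $\chi_2((1+\zeta)\kappa^2)\le(1+O(\zeta))u^2+o(1)$. If $\kappa\to\infty$, note that $\kappa^2=pa^2n=o(\log(e/q))$ by (4.7). Then (4.8) and (4.1) give
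$$\chi_2((1+\zeta)\kappa^2)\le e^{-(\varepsilon-\zeta)\kappa^2}\chi_2((1+\varepsilon)\kappa^2)\to0.$$
In either event, letting $\zeta\downarrow0$ yields $\limsup E_C\mathcal L'\le e^{u^2}$.

#### 4.3.4. Case 3

Here we split according to the column overlap:
$$\mathcal L'=E'(\mathcal L_{C'}\mathbf 1_{l\le(1+\zeta_0)mq}),\qquad\mathcal L''=\mathcal L-\mathcal L'.$$
Relations (4.5) and (4.6) give $E_C(\mathcal L'\mathbf 1_{\Gamma^{\rm row}})\le1+o(1)$. If $m=M$, then $\mathcal L''=0$ and we are done.

Suppose that $m<M$, and put $\lambda=\mu^2=a^2m$. Then $\lambda\ge\nu^2\to\infty$. By (4.2) and Lemma 4.2(ii),
$$c\min\{n(\lambda+L_p),\,e^{c\lambda}J_1(\lambda)\}\le D_2\le M.$$
Since $n(\lambda+L_p)\ge D_1$ and $D_1/M\to\infty$, the minimum is eventually attained by its second term. Hence
$$(1+\lambda)J_1(\lambda)=o(M).\tag{4.10}$$

For $i\in A$, let $X_i=m^{-1/2}\sum_{j\in B}Y_{ij}$. Under $P_C$, these variables are independent $\mathcal N(\mu,1)$. As $\mathcal L_C$ is a function of $X=(X_i)_{i\in A}$, conditional expectations given $X$ agree under $P_C$ and $P_0$. Therefore
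$$E_C(\mathcal L_{C'}\mid X)=\prod_{i\in A\cap A'}\rho_{\mu l/m}(X_i)\le\prod_{i\in A\cap A'}\rho_\mu(X_i\vee\mu).$$
The inequality uses $\rho_s(x)\le\rho_s(x\vee\mu)\le\rho_\mu(x\vee\mu)$ for $0\le s\le\mu$.

Now average over $C'$, using $P'(A'\cap A=U)\le p^{\#U}$ and the Chernoff bound for $l$ that follows from (4.4). We obtain
$$E_C(\mathcal L''\mid X)\le\exp\{-\varphi(\zeta_0)mq+V\},\qquad V=\sum_{i\in A}\log\big(1+p\rho_\mu(X_i\vee\mu)\big).$$
For a nonnegative nondecreasing function $g$, we have $E_Cg(X_i\vee\mu)\le2E_Cg(X_i)$. Lemma 4.2(i) and (4.10) thus give $E_CV=o(M)$. Since $mq\asymp M$, the conditional expectation of $\mathcal L''$ tends to zero in probability. By the conditional Markov inequality, so does $\mathcal L''$.

This proves Proposition 4.1. ∎

## Appendix

### A.1. Proof of Theorem 2.1

We use the notation of Section 4.1.

**Lemma A.1.** *Under $Q_0$, we have $Ee^G=1$. Suppose that the $X_j$ are independent Gaussian variables with variance one and nonnegative means, and that at least $m$ of the means are at least $(1+\varepsilon)\mu$. Then*
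$$P\big(G\le(1+\varepsilon/2)F(\lambda)\big)\le\frac{16}{\varepsilon^2F(\lambda)}.$$

*Proof.* The first assertion follows from $\mathsf E_0e^f=1$. As $f$ is increasing, it suffices to prove the second when $m$ means equal $s$ and the others are zero, for one value $s\in[\mu,(1+\varepsilon)\mu]$ of our choice.

For such a vector, $EG=F(\lambda)+g(s)$, where $g(\mu)=0$ and
$$g'(s)=m\mu\,\mathsf E_sw\ge2\mu F'(\lambda)\ge2F(\lambda)/\mu.$$
The Gaussian Poincaré inequality [1] states that $\operatorname{Var}_sf\le\mathsf E_s(f')^2$. Also, $(M-m)\mathsf E_0w^2\le M\mathsf E_{\rm mix}w^2=m\mathsf E_\mu w$. Hence
$$\operatorname{Var}G\le\lambda\big((M-m)\mathsf E_0w^2+m\mathsf E_sw^2\big)\le2\lambda m\,\mathsf E_sw=2\mu g'(s).$$
On the interval $[(1+\varepsilon/2)\mu,(1+\varepsilon)\mu]$ we have $g\ge\varepsilon F(\lambda)$, so the integral of $g'/g^2$ over it is at most $1/(\varepsilon F(\lambda))$. Some point $s$ of this interval therefore satisfies
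$$\frac{\mu g'(s)}{g(s)^2}\le\frac2{\varepsilon^2F(\lambda)}.$$
For this $s$, Chebyshev's inequality bounds the required probability by
$$P\big(G\le EG-g(s)/2\big)\le\frac{8\mu g'(s)}{g(s)^2}\le\frac{16}{\varepsilon^2F(\lambda)}.\qquad∎$$

*Part (i).* By symmetry, take $i=1$. Markov's inequality and a union bound give
$$\alpha(\psi_1^{\rm scan})\le\binom Nne^{-D_1-\sqrt{D_1}}\le e^{-\sqrt{D_1}}.$$
We may assume $\varepsilon^2D_1\ge4$, since the claim is otherwise trivial. Then $\sqrt{D_1}\le\varepsilon D_1/2$. To bound the type II error, apply Lemma A.1 with $\mu=a_1\sqrt n$ to $X^A$, where $A$ is the true set of rows.

*Part (ii).* By symmetry, suppose that $u(a)^2=2F_2(\kappa^2)$, where $\kappa^2=a^2np$. The test uses $\lambda=\mu^2=(1+\varepsilon)\kappa^2$. Under the alternative, $m$ coordinates of $X^{[N]}$ have means at least $\sqrt{1+\varepsilon}\,\mu$. Along subsequences, there are three possibilities.

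- If $F_2(\lambda)\to\infty$, the power tends to one by Lemma A.1, since the critical value is at most $\log(1/\alpha)$.
- If $u(a)\to0$, it suffices to note that the power is at least $\alpha$, because the statistic is increasing in each coordinate.
- If $F_2(\lambda)=O(1)$ and $\lim u(a)>0$, then $\kappa$ is bounded by Lemma 4.3(i). By Lemma 4.3(ii) and monotonicity, the type II error is at most $\Phi(z_\alpha-\sqrt{2F_2(\lambda)})+o(1)$. This suffices, as $2F_2(\lambda)\ge u(a)^2$. ∎

### A.2. Proof of Theorem 2.4

We have $\sum_{t\ge1}t^{-2}<1.65$ and $\sum_{i\in\mathbb Z}(1+i^2)^{-1}<3.2$. Thus $E_0\mathcal E_1\le1$ and $E_0\mathcal E_2\le1$, and the level is at most $\alpha$ by Markov's inequality.

For the power, we first prove a statement about vectors. Suppose that $F(\lambda)\to\infty$, that $\liminf\lambda>0$, and that $X$ is as in Lemma A.1. We claim that
$$P\big(\log\mathcal E(X)\ge(1+\varepsilon/2)F(\lambda)\big)\to1.\tag{A.1}$$

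Take $t=\lfloor F((1+\varepsilon)\lambda)\rfloor$ and $i=\lfloor t\log(m/\sqrt M)\rfloor$. Then $me^{-1/t}\le m_{it}\le m$. By Lemma 4.1(iii) and convexity, eventually
$$MK(m_{it}/M,(1+2\varepsilon)\lambda)\ge t.$$
The signal parameter used in $G_{m_{it},t}$ is therefore at most $\sqrt{1+2\varepsilon}\,\mu$. Since $\sqrt{1+2\varepsilon}<1+\varepsilon$, Lemma A.1 shows that $G_{m_{it},t}(X)\ge t$ with probability tending to one.

It remains to bound the weight of this term. We have $|i|\le1+t|\log(mq)|/2$.

- If $mq\ge1$, then $mq\le2F(\lambda)/\lambda=O(t)$.
- If $mq<1$, then $q<M^{-1/2}$, and the inequality $F(\lambda)\le mqe^\lambda$ shows that eventually $\lambda\ge\max(1,|\log(mq)|)$. Moreover, $J(\lambda)\ge1/\lambda$ by Lemma 4.2(i), so Lemma 4.2(ii) gives $\lambda=O(t)$.

In both cases, $|i|=O(t^2)$. Hence $\log\mathcal E(X)\ge t-O(\log t)$ with probability tending to one. As $t\ge(1+\varepsilon)F(\lambda)-1$, (A.1) follows.

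Now suppose that $\gamma_{nm,a}\to0$. Since $\varepsilon$ is arbitrary, it suffices to consider signals of size at least $(1+\varepsilon)^3a$. Put $b=(1+\varepsilon)a$ and $b'=(1+\varepsilon)b$. By Theorem 2.2, along subsequences either $u(b')\to\infty$ or $b>a_{\rm scan}$.

*Suppose that $u(b')\to\infty$.* By symmetry, assume $F_2(\lambda)\to\infty$ for $\lambda=b'^2np$. If $\lambda\to0$, then $b'^2nmpq\sim2F_2(\lambda)\to\infty$, and the linear test has power tending to one. If $\liminf\lambda>0$, then (A.1) applied to $X^{[N]}$ gives $\mathcal E_1\to\infty$ in probability.

*Suppose that $b>a_{\rm scan}$.* By symmetry, assume $F_2(\lambda)\ge D_1\to\infty$ for $\lambda=b^2n$. If $\liminf\lambda>0$, apply (A.1) to $X^A$, where $A$ is the true set of rows. Since $\min(n,N-n)\le D_1/\log2$, with probability tending to one we have
$$\log\mathcal E_1\ge(1+\varepsilon/2)D_1-D_1-O(\log D_1)\to\infty.$$
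If $\lambda\to0$, Lemma 4.1(ii) gives $D_1\le(1+o(1))b^2nmq/2$. Then Lemma 4.1(i) yields
$$F_1(b'^2mq)\ge b'^2nmq/2-D_1\ge(2\varepsilon-o(1))D_1\to\infty.$$
Thus $u(b')\to\infty$, a case already treated. ∎

### A.3. Proof of Proposition 3.1

Write $F=F_2$ and $\lambda=F^{-1}(t)$. Pass to a subsequence on which $r=\lambda/(2L_q)$ tends to some $r_0\in[0,\infty]$ and one fixed line of (3.1) applies.

For fixed $\zeta\in(0,1)$, Lemma 4.2(i) gives $F(2(1-\zeta)L_q)=o(m)$. Since $F'\le m/2$, it follows that
$$t\le m(\lambda/2-L_q)_++o(mL_q).\tag{A.2}$$

If $r_0<1/4$, then $qe^{2\lambda}\to0$, and Lemma 4.1(ii) gives $t\sim mq(e^\lambda-1)/2$. Thus eventually $t\le mq^{1/3}$, and $\lambda\sim\log(1+2t/(mq))$.

If $1/4\le r_0\le1$, combine $F'(\lambda-1)\le F(\lambda)\le\lambda F'(\lambda)$ with Lemma 4.2(i). This gives
$$d:=\frac{\log(m/t)}{L_q}\to I(r_0).$$
Also $t=o(mL_q)$, by (A.2). After division by $2L_q$, the three lines of (3.1) become
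$$\frac{1-d}2+o(1)\quad(d\ge\tfrac13),\qquad(\sqrt{1+d}-\sqrt d)^2\quad(0\le d<\tfrac13),\qquad1+o(1)\quad(d<0).$$
By the formula for $I$, the applicable expression tends to $r_0$.

If $r_0>1$, then (A.2) and Lemma 4.1(i) give $t=m\lambda/2-(1+o(1))mL_q$. Thus eventually $t>m$, and the third line of (3.1) follows. ∎

### A.4. Proof of Lemma 4.1

(i) Let $\theta$ be Bernoulli with parameter $q$, and let $X=\mu\theta+Z$ with $Z\sim\mathcal N(0,1)$ independent of $\theta$. Then $w(X)=E(\theta\mid X)$ and
$$K(q,\lambda)=q\lambda/2-\mathcal I(\lambda),$$
where $\mathcal I(\lambda)\le h(q)$ is the mutual information between $\theta$ and $X$. The identity of Guo, Shamai and Verdú [7] states that $2\mathcal I'(\lambda)$ equals the minimum mean square error $E(\theta-w(X))^2=q-Ew(X)^2$. This error is nonincreasing in $\lambda$, since a weaker signal can be simulated by adding noise. Finally, $Ew(X)^2=E(\theta w(X))=q\mathsf E_\mu w$, and this quantity lies in $[q^2,q]$. These facts give (i).

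(ii) Let $T=q(\rho_\mu(Z)-1)$. Then $K(q,\lambda)=E\varphi(T)$ and $\chi(\lambda)=M\,ET^2$. We have
$$E(\rho_\mu(Z)-1)^4=e^{6\lambda}-4e^{3\lambda}+6e^\lambda-3,$$
which is $O(\lambda^2)$ for bounded $\lambda$. For all $\lambda$, $E|\rho_\mu(Z)-1|^3\le1+e^{3\lambda}$. Hence $E|T|^3\le\Delta\,ET^2$ for a suitable $c_0$.

For $t\ge-1$,
$$\frac{t^2}{2+|t|}\le\varphi(t)\le\min\{t^2,\ t^2/2+|t|^3\}.$$
The upper bound in (ii) follows at once. For the lower bound, the Cauchy–Schwarz inequality gives
$$E\frac{T^2}{2+|T|}\ge\frac{(ET^2)^2}{2ET^2+E|T|^3}\ge\frac{ET^2}{2+\Delta}.$$

(iii) The function $\varphi(t)/t^2$ extends to a positive continuous function on $[-1,0]$. On $(0,\infty)$, the function $t\varphi'(t)/\varphi(t)$ is bounded. Therefore $\varphi(ct)/\varphi(t)\to1$ as $c\to1$, uniformly over $t\ne0$ with $t,ct\ge-1$. Apply this with $c=q'/q$ and $t=T$. ∎

### A.5. Proof of Lemma 4.2

(i) Since $q\rho_\mu(\tau)=1$,
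$$\Sigma:=m\mathsf E_\mu\min(1,q\rho_\mu)=m\Phi(\mu-\tau)+mqe^\lambda\Phi(\tau-2\mu).$$
For $0\le s\le1$, we have $\Sigma\le m\mathsf E_\mu(q\rho_\mu)^s=mq^{s-rs(1+s)}$. Hence $\Sigma\le J(\lambda)$. For a bound in the other direction, consider three ranges.

- If $r\le1/3$, then $\tau\ge2\mu$, and the second term of $\Sigma$ is at least $J(\lambda)/2$.
- If $r\ge1$, then $\tau\le\mu$, and the first term is at least $m/2=J(\lambda)/2$.
- If $1/3<r<1$, then $0<\tau-\mu<\mu$ and $(\tau-\mu)^2/2=L_qI(r)$. By the Gaussian tail bound, the first term is at least a constant times $J(\lambda)/(1+\mu)$.

For $q\le1/2$, the function $w$ lies between $\frac12\min(1,q\rho_\mu)$ and $2\min(1,q\rho_\mu)$. Thus $\Sigma/4\le F'(\lambda)\le\Sigma$, which gives the bounds on $F'$.

The function $s\mapsto m\mathsf E_s\log(1+q\rho_\mu)$ is at most $mq\le J(\lambda)$ at $s=0$. Its derivative on $[0,\mu]$ is at most $\mu\Sigma$. This proves the last inequality in (i).

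(ii) Put $\varepsilon'=\varepsilon/2$ and $\lambda'=(1+\varepsilon')\lambda$. Convexity gives $F((1+\varepsilon)\lambda)\ge\varepsilon'\lambda F'(\lambda')$.

If $(1+\varepsilon')r\ge1$, then $F'(\lambda')\ge m/8$ by the proof of (i), and $\lambda\ge2L_q/(1+\varepsilon')$. This gives the bound with the first term of the minimum.

Otherwise, we use $-I'(x)\ge(1-x)/2$ on $(0,1)$ to obtain
$$\log\frac{J(\lambda')}{J(\lambda)}\ge L_q\int_r^{(1+\varepsilon')r}\frac{1-x}2\,dx\ge\frac{\varepsilon'^2\lambda}{8(1+\varepsilon')}.$$
The lower bound on $F'(\lambda')$ in (i), together with $\lambda\ge1$, gives the bound with the second term. ∎

### A.6. Proof of Lemma 4.3

In both parts, $Mq^2\lambda\le2F(\lambda)=O(1)$. Hence $q\mu\to0$.

(i) It follows that $q\to0$. As $m(\lambda+L_q)\to\infty$, Lemma 4.2(ii) gives $J(\lambda)=O(e^{-c\lambda})$. Then $F(\lambda)\le\lambda J(\lambda)\to0$.

(ii) In Lemma 4.1(ii) we have $\Delta\to0$, which proves the first assertion.

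For the second, put $T_j=q(\rho_\mu(X_j)-1)$. By the symmetry of $G$, we may replace $Q_m$ by $\mathcal N(\mu\mathbf 1_B,I_M)$ for a fixed $B$. The $T_j$ are then independent. If $X_j$ has mean $0$, then $T_j$ has mean $0$ and variance $q^2(e^\lambda-1)$. If $X_j$ has mean $\mu$, then $T_j$ has mean $q(e^\lambda-1)$ and variance $q^2e^{2\lambda}(e^\lambda-1)$. In both cases, $ET_j^4=O(q^4\lambda^2)$.

Thus $\sum_jET_j$ equals $0$ under $Q_0$ and $\chi(\lambda)$ under $Q_m$. Since $q\lambda\to0$, under either law
$$\sum_j\operatorname{Var}T_j\to u^2,\qquad\sum_jET_j^2\to u^2,\qquad\sum_jET_j^4\to0.$$
By Lyapunov's theorem, $\sum_jT_j$ converges in law to $\mathcal N(0,u^2)$ under $Q_0$ and to $\mathcal N(u^2,u^2)$ under $Q_m$. Moreover, $\sum_jT_j^2\to u^2$ and $\max_j|T_j|\to0$ in probability. Therefore
$$G=\sum_j\log(1+T_j)=\sum_jT_j-u^2/2+o_P(1).\qquad∎$$

### A.7. Proof of Lemma 4.4

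Let $\delta\in(0,1)$, to be chosen at the end, and put $m'=\min(M,\lfloor(1+\delta)m\rfloor)$.

*Reduction to a product.* Let $\pi_d$ be the probabilities of the law $\mathrm{Bin}(M,q)$, and set
$$\pi=\sum_{d=m}^{m'}\pi_d,\qquad Q=\pi^{-1}\sum_{d=m}^{m'}\pi_dQ_d,\qquad\Lambda_Q=\frac{dQ}{dQ_0}.$$
The function $e^G$ is the density of $\sum_{d=0}^M\pi_dQ_d$ with respect to $Q_0$. Hence $\Lambda_Q\le e^G/\pi$.

The mean $m$ of the binomial law is an integer, so it is also a median and a mode [11]. Chebyshev's inequality gives $\pi\ge1/2-1/(\delta^2m)$, and also $\pi\ge\pi_m\ge3/(16\sqrt m+4)$. Thus $\pi$ is bounded below by a positive constant depending only on $\delta$.

For a function that is nondecreasing in each coordinate, the expectation under $Q_d$ is nondecreasing in $d$. By this fact and Hölder's inequality, with norms taken under $Q_0$,
$$\|\Lambda\|_{1+\delta}^{1+\delta}=E_{Q_m}\Lambda^\delta\le E_Q\Lambda^\delta\le\|\Lambda_Q\|_{1+\delta}\,\|\Lambda\|_{1+\delta}^\delta.$$
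So $\|\Lambda\|_{1+\delta}\le\|\Lambda_Q\|_{1+\delta}$. Using the monotonicity once more,
$$E_{Q_m}\Lambda^\delta\le E_Q\Lambda_Q^\delta\le\pi^{-\delta}E_{Q_{m'}}e^{\delta G}=\pi^{-\delta}\,(\mathsf E_0e^{\delta f})^{M-m'}(\mathsf E_\mu e^{\delta f})^{m'}.\tag{A.3}$$

*Coordinates with signal.* By convexity of the log-moment generating function, $\log\mathsf E_\mu e^{\delta f}$ is at most $\delta$ times the mean of $f$ under the law $\mathcal N(\mu,1)$ tilted by $e^{\delta f}$. The density of $\mathcal N((1+\delta)\mu,1)$ with respect to this tilted law is proportional to $e^{\delta(\mu y-f(y))}$. It is nondecreasing, because $f'\le\mu$. The tilted law is thus stochastically smaller than $\mathcal N((1+\delta)\mu,1)$, and
$$\log\mathsf E_\mu e^{\delta f}\le\delta\,\mathsf E_{(1+\delta)\mu}f.\tag{A.4}$$

*Coordinates without signal.* We use Herbst's argument. The Gaussian logarithmic Sobolev inequality $\operatorname{Ent}(g^2)\le2\mathsf E_0(g')^2$ (see [1]), applied to $g=e^{sf/2}$, gives for $0<s\le1$
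$$\frac d{ds}\Big(\frac1s\log\mathsf E_0e^{sf}\Big)\le\frac\lambda2\,\frac{\mathsf E_0(w^2e^{sf})}{\mathsf E_0e^{sf}}\le\frac\lambda2\,\mathsf E_{\rm mix}w^2=\frac{\lambda F'(\lambda)}M.$$
The second inequality holds because $w^2$ is nondecreasing, and the tilted laws increase stochastically with $s$ and equal the mixture at $s=1$. Integration yields
$$\log\mathsf E_0e^{\delta f}\le\delta\,\mathsf E_0f+\delta^2\lambda F'(\lambda)/M.\tag{A.5}$$

*Conclusion.* Since $\mathsf E_0e^f=1$, the mean of $f$ under any law is at most the Kullback–Leibler divergence of that law from $\mathcal N(0,1)$. Thus (A.4) and (A.5) give
$$\begin{aligned}\delta^{-1}\log E_{Q_{m'}}e^{\delta G}&\le(M-m')\mathsf E_0f+m'\mathsf E_{(1+\delta)\mu}f+\delta\lambda F'(\lambda)\\&\le MK\big(m'/M,(1+\delta)^2\lambda\big)+\delta\lambda F'(\lambda).\end{aligned}$$
Suppose that $(1+\delta)^2\le1+\varepsilon$. By Lemma 4.1(iii) and the convexity of $F$, the last expression is at most
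$$\Big[(1+o_\delta(1))\frac{(1+\delta)^2}{1+\varepsilon}+\frac\delta\varepsilon\Big]F((1+\varepsilon)\lambda),$$
where $o_\delta(1)\to0$ as $\delta\to0$, uniformly in $M$, $m$ and $\lambda$. Choose $\delta=\delta(\varepsilon)$ so that the bracket is at most one. The lemma then follows from (A.3). ∎

## References

[1] Boucheron, S., Lugosi, G. and Massart, P. (2013). *Concentration Inequalities: A Nonasymptotic Theory of Independence.* Oxford University Press.

[2] Butucea, C. and Ingster, Yu. I. (2013). Detection of a sparse submatrix of a high-dimensional noisy matrix. *Bernoulli* **19** 2652–2688.

[3] Chan, H. P. and Walther, G. (2015). Optimal detection of multi-sample aligned sparse signals. *Ann. Statist.* **43** 1865–1895.

[4] Donoho, D. and Jin, J. (2004). Higher criticism for detecting sparse heterogeneous mixtures. *Ann. Statist.* **32** 962–994.

[5] Gallager, R. G. (1965). A simple derivation of the coding theorem and some applications. *IEEE Trans. Inform. Theory* **11** 3–18.

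[6] Goswami, S. and Mukherjee, R. (2026). Sharp minimax risks and phase transitions in sparse submatrix detection. arXiv:2605.31583.

[7] Guo, D., Shamai, S. and Verdú, S. (2005). Mutual information and minimum mean-square error in Gaussian channels. *IEEE Trans. Inform. Theory* **51** 1261–1282.

[8] Hoeffding, W. (1963). Probability inequalities for sums of bounded random variables. *J. Amer. Statist. Assoc.* **58** 13–30.

[9] Ingster, Yu. I. (1997). Some problems of hypothesis testing leading to infinitely divisible distributions. *Math. Methods Statist.* **6** 47–69.

[10] Janson, S. (1995). Random regular graphs: asymptotic distributions and contiguity. *Combin. Probab. Comput.* **4** 369–405.

[11] Kaas, R. and Buhrman, J. M. (1980). Mean, median and mode in binomial distributions. *Statist. Neerlandica* **34** 13–18.

[12] Knight, P. and Chhor, J. (2026). Minimax optimal submatrix detection: Sharp non-asymptotic rates. arXiv:2605.09569.

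[13] Niles-Weed, J. and Zadik, I. (2020). The all-or-nothing phenomenon in sparse tensor PCA. arXiv:2007.11138.

[14] Xiang, D. and Gao, C. (2024). Sharp phase transitions in high-dimensional changepoint detection. arXiv:2403.11704.

[15] Adaptive minimax detection of heterogeneous Gaussian blocks. Preprint, arXiv:2612.47594.
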